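# The Sharp Threshold for Inferring Rankings by Linear Programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** A non-negative function on the permutations of $n$ items is observed through its Fourier coefficient at the permutation representation $M^\lambda$, where $\lambda_1=n-m$ and $m\ge2$ is fixed. We determine when these marginals and non-negativity alone identify a function supported on $K$ random permutations. There is a sharp threshold at $K^*=R_\lambda/(2n\log n)$, where $R_\lambda=\Theta(n^{2m})$ is the number of free parameters in the data. Below it, linear programming recovers the function, whatever its values. Above it, the data are also explained by a function that is positive on all $n!$ permutations. This is the threshold of a Gaussian sensing matrix of the same size, although our matrix is deterministic and its coherence tends to one. Jagabathula and Shah obtained recovery up to order $n^m\log n$, for exact data and generic values, and asserted that linear programming fails already at $K=2$. We also show that recovery below $K^*$ tolerates adversarial noise whose size is a constant fraction of the signal, and that no method tolerates such noise beyond a constant multiple of $K^*$.

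## I. Introduction

A distribution over rankings describes the preferences of an electorate, the behavior of a population of customers, or the beliefs of a tracker about the identities of its targets. It has $n!$ parameters and is rarely observed in full. What one can collect or store are marginals, such as the probability that two given items occupy two given positions. These marginals are low-order Fourier coefficients on the symmetric group [2]. How many distinct rankings can be inferred from them?

Jagabathula and Shah [1] posed this as a problem of compressed sensing in which the sensing matrix cannot be chosen. Their work suggests that the constraint is costly. The sparsity they recover is about the square root of the number of observations. Their algorithm tests exact equalities between subset sums, and they leave recovery from noisy data open. They also conclude that convex relaxation, the main tool of compressed sensing, does not work.

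We show that for marginals of every fixed order $m\ge2$, the constraint asymptotically costs nothing. Linear programming recovers as many random rankings from marginals as it would from the same number of independent Gaussian measurements, and the recovery is stable.

### A. Related Work

The closest work is [1]. For marginals of order $m$, it recovers order $n^m\log n$ random permutations, provided their values satisfy no small integer relation. Farias, Jagabathula and Shah [3] study sparse fits to noisy first-order marginals.

Theorem III.2 of [1] states that linear programming fails with high probability for all $K\ge2$ and all $\lambda\ne(1,\dots,1)$. The argument exchanges cycles between two permutation matrices, and it is valid for first-order marginals. At higher orders the resulting matrices need not come from permutations of the items. Our Theorem III.1 shows that the statement is false for every fixed order $m\ge2$.

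Uniqueness of a non-negative solution is a question about the faces of a polytope [7]. Here the polytopes are Onn's Young polytopes [4], which include the quadratic assignment polytope. The results we know for them concern worst-case supports of constant size. The polytope for $(n-2,2)$ is 2-neighborly [4] but not 3-neighborly, and the quadratic assignment polytope is 3-neighborly [5]. Kahle [6] gives related bounds for contingency tables.

For an $R\times N$ Gaussian matrix with $N/R\to\infty$ and $\log N=o(R)$, Donoho and Tanner [8] located the threshold for typical supports at $R/(2\log(N/R))$. Universality is known for broad classes of matrices with independent entries [9]. Guarantees for deterministic matrices and random supports, such as [10], require small coherence. These results do not apply here: two columns that differ by a transposition have correlation $1-O(1/n)$.

Our proofs use three ideas from elsewhere. We build a dual certificate by kernel interpolation, as in super-resolution [11]. We correct it in rounds with fresh randomness, as in Gross's golfing scheme [12]. Our measurements are not random, so the fresh randomness comes from disjoint blocks of items. The converse uses a truncated second moment over permutations, a method familiar from graph matching [13].

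### B. Our Contributions

Our main result is the threshold $K^*$, with matching constants in both directions. For example, $K^*\sim n^3/(4\log n)$ for the joint positions of ordered pairs, where [1] gives order $n^2\log n$. The result needs no assumption on the values of the function.

We then prove stability throughout the recoverable range, and show that $K^*$ is the right order for stable recovery by any method.

These are results about what the data and the convex program determine. The program has $n!$ variables, and we do not claim a polynomial running time.

### C. Organization

Section II formulates the problem and Section III states the results. Section IV describes the kernel used in the proofs, which occupy Sections V to VIII. Section IX concludes. The Appendix proves three auxiliary lemmas.

## II. Problem Statement

### A. Notations

Fix $m\ge2$ and a partition $\nu$ of $m$, and let $\lambda=(n-m,\nu)$. The group $S_n$ acts on the
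$$D=\frac{n!}{\prod_i\lambda_i!}=\Theta(n^m)$$
ordered partitions of $[n]$ with part sizes $\lambda$. Let $M^\lambda(\sigma)$ be the $D\times D$ permutation matrix of this action.

For $\pi\in S_n$, let $\operatorname{supp}\pi$ be the set of moved items, $|\pi|$ its size, and $x(\pi)=1-|\pi|/n$. Put $\operatorname{dist}(\tau,\sigma)=|\tau^{-1}\sigma|/n$. Let $W$ be the earth mover's distance between probability distributions on $S_n$ for this metric.

For functions on $S_n$, the inner product $\langle\cdot,\cdot\rangle$ and the norms $\|\cdot\|_p$ refer to the uniform probability measure. Unnormalized norms are written $\|\cdot\|_{\ell_p}$.

Throughout, $0<\varepsilon<1$ is fixed, logarithms are natural, and constants $C$ depend only on fixed parameters. "With high probability" (w.h.p.) means with probability $1-o(1)$ as $n\to\infty$. A quantity is *negligible* if it is $O(n^{-A})$ for every $A$.

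### B. Partial Information and Its Dimension

The $\lambda$-partial information of $f:S_n\to\mathbb R_+$ is
$$\hat f(\lambda)=\sum_\sigma f(\sigma)M^\lambda(\sigma).$$
Let $V$ be the space of functions spanned by the entries of $M^\lambda(\cdot)$. Let $V_0$ be its subspace of mean zero, and $\Pi$ the orthogonal projection onto $V_0$.

Write $\chi_\mu$ for the irreducible characters, $d_\mu$ for their dimensions, and $\unrhd$ for the dominance order. By Young's rule, $V$ is the sum of the isotypic components $\mu\unrhd\lambda$ of the regular representation. The hook length formula gives
$$R=R_\lambda:=\dim V_0=\sum_{\mu\unrhd\lambda,\ \mu\ne(n)}d_\mu^2\ \sim\ \binom nm^2\sum_{\alpha\unrhd\nu}d_\alpha^2 .$$
This is also the dimension of the Young polytope $P_\lambda=\operatorname{conv}\{M^\lambda(\sigma)\}$.

### C. Problem Formulation

The linear program of [1] is
$$\text{minimize }\|g\|_{\ell_1}\quad\text{over } g:S_n\to\mathbb R_+\quad\text{subject to }\hat g(\lambda)=\hat f(\lambda).\tag{1}$$
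All feasible points have the same total mass. Thus (1) recovers $f$ exactly when $f$ is its only feasible point.

**Example II.1** (cf. [5]). For $\lambda=(n-2,2)$, the three even permutations of $\{1,2,3\}$ have the same partial information as the three odd ones. So no method recovers every function of sparsity three.

As in [1], we therefore consider typical supports.

**Definition II.1 (Random Model).** Draw $\sigma_1,\dots,\sigma_K$ independently and uniformly from $S_n$, and let $S=\{\sigma_1,\dots,\sigma_K\}$. The values of $f$ on $S$ are arbitrary and may depend on $S$.

*Question One.* For which $K$ does (1) recover $f$?

*Question Two.* Does recovery survive noise in $\hat f(\lambda)$?

*Question Three.* Can another method recover many more rankings from noisy data?

## III. Main Results

Define
$$K^*=\frac{R_\lambda}{2n\log n}.$$

*Answer One.* The program has a sharp threshold at $K^*$.

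**Theorem III.1.** *If $K\le(1-\varepsilon)K^*$, then w.h.p. every non-negative $f$ supported in $S$ is the only feasible point of (1).*

**Theorem III.2.** *If $K\ge(1+\varepsilon)K^*$, then w.h.p., for every non-negative $f$ with support $S$, the program (1) has a feasible point that is positive on all of $S_n$. In particular, its solution is not unique.*

For $\lambda=(n-2,2)$ the threshold is asymptotically $n^3/(8\log n)$. For ordered $m$-tuples it is $n^{2m-1}/(2\,m!\log n)$. In all cases $K^*\sim R/(2\log(n!/R))$, the Gaussian value.

Geometrically, $K$ random vertices of $P_\lambda$ span a simplicial face below the threshold and lie in no proper face above it. Hence $K^*$ is also the number of uniform samples at which the maximum likelihood estimate begins to exist in the exponential family with sufficient statistic $M^\lambda$.

*Answer Two.* If $f$ has equal values $1/K$, the mean squared Frobenius distance from $\hat f(\lambda)$ to the marginals of the uniform distribution is $(D-1)/K$. So $\sqrt{D/K}$ is the size of the signal.

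**Theorem III.3.** *If $K\le(1-\varepsilon)K^*$, then w.h.p. the following holds for all $\zeta\geq 0$ and all probability distributions $f,g$ with $f$ supported in $S$. If $\|\hat g(\lambda)-\hat f(\lambda)\|_F\le\zeta\sqrt{D/K}$, then*
$$W(f,g)\le C\zeta^{1/3}\qquad\text{and}\qquad\|f-g\|_{\ell_1}\le Cn\zeta .$$

In particular, least squares over the probability simplex has error $O(\zeta^{1/3})$ under adversarial noise of relative size $\zeta$, with a constant independent of $n$.

*Answer Three.* At a fixed noise level, only a constant factor can be gained.

**Theorem III.4.** *Fix $\zeta>0$, let $5K^*\log(1+4/\zeta)\le K\le R$, and let $f=K^{-1}\sum_k\delta_{\sigma_k}$. There is a perturbation of $\hat f(\lambda)$, of norm at most $\zeta\sqrt{D/K}$, such that every estimate $g$ computed from the perturbed data satisfies $\Pr(W(f,g)\le1/4)\le1/4+o(1)$.*

## IV. The Reproducing Kernel

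Define
$$\rho(\pi)=\frac1R\sum_{\mu\unrhd\lambda,\ \mu\neq(n)}d_\mu\chi_\mu(\pi),\qquad\rho(\tau,\sigma)=\rho(\tau^{-1}\sigma),\qquad\kappa_\sigma=R\rho(\cdot,\sigma).$$
The kernel $\rho$ is symmetric and positive semidefinite, with unit diagonal. Schur orthogonality gives
$$\langle u,\kappa_\sigma\rangle=(\Pi u)(\sigma),\qquad\mathbb E_\sigma\rho(\tau,\sigma)=0,\qquad\mathbb E_\sigma\rho(\tau,\sigma)\rho(\tau',\sigma)=\frac{\rho(\tau,\tau')}R.\tag{2}$$

Let $c(\pi)$ be the number of cycles of length at most $m$. For $B\subseteq[n]$, let $c_B(\pi)$ count those contained in $B$, and let $S_B$ be the group of permutations of $B$. Put $\delta=\varepsilon/(24m)$. Call $\tau$ and $\sigma$ *close* if $c(\tau^{-1}\sigma)>n^\delta$.

**Lemma IV.1.** *Uniformly in $\pi$ and $\pi'$:*

- (a) $|\rho(\pi)|\le Cn^{-m}(1+c(\pi))^m$.
- (b) $1-\rho(\pi)=(1+O(1/n))(1-x(\pi)^m)$.
- (c) *If $\pi,\pi'$ have disjoint supports, then* $|1-\rho(\pi)-\rho(\pi')+\rho(\pi\pi')|\le C|\pi||\pi'|/n^2$.

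**Lemma IV.2.** *Fix $\sigma$ and let $\omega$ be uniform in $S_B$. Then $\Pr(c_B(\sigma\omega)\ge s)\le m^s/s!$. A given item of $B$ lies on a cycle of $\sigma\omega$ of length at most $m$ with probability at most $m/|B|$. If $c=c(\pi)$ for uniform $\pi$, then for fixed $0\le\theta<1$, fixed $A>0$ and large $n$,*
$$\mathbb E\big[n^{c\min(\theta,Ac/n)}\mathbf 1\{c>n^\delta\}\big]\le e^{-n^\delta}.\tag{3}$$

Thus a uniform pair is close with probability at most $e^{-n^\delta}$. For pairs that are not close,
$$|\rho|\le b:=Cn^{-m+m\delta}.$$

Call a function $X$ *flat* if $\|X\|_p\le C_pn^{-m}$ for every fixed $p$. The two lemmas show that $\rho$ is flat. A flat function exceeds $n^{-3/2}$ in absolute value only on a negligible set. So if $X$ is flat with mean zero, $K\le K^*$ and $t\ge n^{-2}$, truncation and Bernstein's inequality give
$$\Pr\Big(\Big|\sum_{k\ne l}X(\sigma_l^{-1}\sigma_k)\Big|\ge t\Big)\le2\exp\Big(\frac{-t^2}{C(K\|X\|_2^2+n^{-3/2}t)}\Big)+\text{negligible}.\tag{4}$$

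**Lemma IV.3.** *If $K\le K^*$, then w.h.p.:*

- (a) *No two of $\sigma_1,\dots,\sigma_K$ are close.*
- (b) *For every $l$ and $\tau=\sigma_l\pi$, the sum of $c(\tau^{-1}\sigma_k)$ over those $k\ne l$ with $\sigma_k$ close to $\tau$ is at most $C|\pi|$.*
- (c) *The matrix $G=(\rho(\sigma_k,\sigma_l))$ satisfies $\|G-I\|\le n^{-5/12}$.*

For $u\in V$, let $\|u\|_*$ be the least $\|Q\|_F$ such that $u(\sigma)=\operatorname{tr}(Q^TM^\lambda(\sigma))$ for all $\sigma$. This is a Hilbert norm, and
$$\Big|\sum_\sigma w(\sigma)u(\sigma)\Big|\le\|u\|_*\|\hat w(\lambda)\|_F,\qquad\|u\|_*\le\sqrt D\,\|u\|_2.\tag{5}$$
The second inequality follows from Schur orthogonality, because each $\mu\unrhd\lambda$ occurs in $M^\lambda$ and $d_\mu\le D$.

## V. Proof of Theorem III.1: Recovery Below the Threshold

Assume $K\le(1-\varepsilon)K^*$.

**Proposition V.1.** *W.h.p. there is $\varphi\in V$ such that*
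$$\varphi=1\text{ on }S,\qquad\varphi(\tau)\le1-\tfrac{\varepsilon}{20}\operatorname{dist}(\tau,S)\text{ for all }\tau,\qquad\|\varphi\|_*\le C\sqrt{K/D}.$$

This implies the theorem. A feasible $g$ satisfies $\sum g(1-\varphi)=\sum f(1-\varphi)=0$, so it is supported in $S$. Since $G$ is invertible, $g=f$.

Our first candidate is $\varphi_0=\sum_k\rho(\cdot,\sigma_k)$. Put
$$e_l=\sum_{k\ne l}\rho(\sigma_l,\sigma_k),\qquad Z_{l,\pi}=\sum_{k\ne l}\big[\rho(\sigma_l\pi,\sigma_k)-\rho(\sigma_l,\sigma_k)\big].$$
Then
$$\varphi_0(\sigma_l)=1+e_l,\qquad\varphi_0(\sigma_l\pi)-\varphi_0(\sigma_l)=Z_{l,\pi}-(1-\rho(\pi)).\tag{6}$$
By (4), w.h.p. $\max_l|e_l|\le n^{-1/4}$.

For $\pi\ne\mathrm{id}$, call $(l,\pi)$ *bad* if $Z_{l,\pi}\ge(1-\varepsilon/5)(1-\rho(\pi))$. We show that the relevant bad moves are short and rare. We then repair them and remove the errors $e_l$.

### A. Long moves

Let $j_0=\lceil7m/\varepsilon\rceil$.

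**Lemma V.1.** *W.h.p. there is no bad pair $(l,\pi)$ with $|\pi|\ge j_0$ such that $\sigma_l$ is a nearest point of $S$ to $\sigma_l\pi$.*

*Proof.* Fix $(l,\pi)$ and condition on $\sigma_l$. Put $\tau=\sigma_l\pi$, $j=|\pi|$, $x=x(\pi)$, $r=\rho(\pi)$, and
$$\theta=\frac{2n\log n}{1+r},\qquad Y(\sigma)=\theta\,[\rho(\tau,\sigma)-r\rho(\sigma_l,\sigma)].$$
By (2), $\mathbb EY=0$ and $\mathbb EY^2=\theta^2(1-r^2)/R$.

Let $\mathcal A$ be the set of $\sigma$ that are not close to $\sigma_l$ and satisfy $y:=x(\tau^{-1}\sigma)\le x$. If Lemma IV.3(a) holds and $\sigma_l$ is nearest to $\tau$, all other $\sigma_k$ lie in $\mathcal A$. On $\mathcal A$ we have $x+y\le1+n^{\delta-1}$, so $y\le0.6$. With $c=c(\tau^{-1}\sigma)\ge yn$, Lemma IV.1(b) gives
$$Y(\sigma)\le\frac{2y^{m-1}}{1+y^m}\,yn\log n+O(\log n)\le\min(0.9,\,2c/n)\,c\log n+O(\log n).$$
By (3), the $\sigma\in\mathcal A$ close to $\tau$ contribute negligibly to $\mathbb E[e^Y\mathbf 1_{\mathcal A}]$. If $\sigma$ is close to neither $\tau$ nor $\sigma_l$, then $|Y|\le2\theta b=o(1)$. Therefore
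$$\mathbb E[e^Y\mathbf 1_{\mathcal A}]\le1+(\tfrac12+o(1))\,\mathbb EY^2+\text{negligible}.\tag{7}$$

Note that $K\,\mathbb EY^2\le(1-\varepsilon)\theta(1-r)$. By Markov's inequality, the probability that all other $\sigma_k$ lie in $\mathcal A$ and $\sum_{k\ne l}Y(\sigma_k)\ge(1-\varepsilon/4)\theta(1-r)$ is at most
$$2\exp\big(-(\tfrac12+\tfrac\varepsilon4-o(1))\,\theta(1-r)\big).$$
Since $m\ge2$,
$$2x^{m-1}\le1+x^m\qquad(0\le x\le1).\tag{8}$$
This gives $(1-x^m)/(1+x^m)\ge1-x$, and so $\theta(1-r)\ge(2-o(1))j\log n$. The probability is thus at most $n^{-(1+\varepsilon/3)j}$.

There are at most $Kn^j$ pairs with $|\pi|=j$, and $K\sum_{j\ge j_0}n^{-\varepsilon j/3}=o(1)$. The lemma follows because $Z_{l,\pi}=\theta^{-1}\sum_{k\ne l}Y(\sigma_k)-(1-r)e_l$. ∎

### B. Short moves

Call $\pi$ *short* if $2\le|\pi|<j_0$.

**Lemma V.2.** *There is a constant $C_1$ such that w.h.p.:*

- (a) $Z_{l,\pi}\le C_1/n$ *for all $l$ and all short $\pi$.*
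- (b) *No $l$ has more than $C_1$ bad short moves with pairwise disjoint supports.*
- (c) *For each item $i$, at most $K^*n^{-1-\varepsilon/3}$ indices $l$ have a bad short move that moves $i$.*

*Proof.* For short $\pi$, the function $\rho(\pi,\cdot)-\rho(\mathrm{id},\cdot)$ is flat and has variance $2(1-\rho(\pi))/R=O(1/(nR))$. So (a) follows from (4) and a union bound.

Fix $q$ pairs $(l_t,\pi_t)$, where the $\pi_t$ are short and those with a common index $l_t$ have disjoint supports. We claim that
$$\Pr(\text{all $q$ pairs are bad and Lemma IV.3(a) holds})\le\prod_tn^{-(1+\varepsilon/3)|\pi_t|}.\tag{9}$$
Condition on the $\sigma_{l_t}$, with no two distinct indices giving close permutations. Put
$$\Delta_t=\rho(\sigma_{l_t}\pi_t,\cdot)-\rho(\sigma_{l_t},\cdot),\qquad v=\sum_t(1-\rho(\pi_t))=\frac{m+o(1)}n\sum_t|\pi_t|.$$
For $t\ne t'$ we have $R\langle\Delta_t,\Delta_{t'}\rangle=o(1/n)$. If $l_t=l_{t'}$, this is Lemma IV.1(c). Otherwise it is a sum of four terms of size $O(b)$, since a short move changes $c$ by $O(1)$. For the same reason, the conditioned permutations contribute $o(1/n)$ to each $Z_{l_t,\pi_t}$.

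Take $Y=n\log n\sum_t\Delta_t$. Then $K\,\mathbb EY^2\le(1-\varepsilon+o(1))\,vn\log n$. Estimate (7) holds with $\mathcal A$ the set of permutations close to no $\sigma_{l_t}$. Hence the probability in (9) is at most
$$\exp\big(-(1-\tfrac\varepsilon5-\tfrac{1-\varepsilon}2-o(1))\,vn\log n\big).$$
Since $m\ge2$, this proves (9).

By (9), the probability that Lemma IV.3(a) holds and some $l$ has $q$ disjoint bad short moves is at most $K(j_0n^{-2\varepsilon/3})^q$. This gives (b) for a large constant $q$.

At most $jn^{j-1}$ permutations with $|\pi|=j$ move $i$. So, on the event of Lemma IV.3(a), the count in (c) has $q$th factorial moment at most $(CK^*n^{-1-2\varepsilon/3})^q$. Markov's inequality with $q>3/\varepsilon$ and a union bound over $i$ give (c). ∎

To repair bad moves with fresh randomness, we must locate them without looking at all the items. Choose disjoint sets $F_1,\dots,F_{j_0}\subset[n]$ of size $\lfloor\gamma n\rfloor$. For $B\subseteq[n]$, let $\mathcal F_B$ be generated by the restrictions of all $\sigma_k$ to $[n]\setminus B$. Given $\mathcal F_B$, the $\sigma_k$ are independent and uniform in their cosets $\sigma_kS_B$.

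**Lemma V.3.** *If the constant $\gamma>0$ is small enough, there are $\mathcal F_{F_a}$-measurable sets $I_l^a\subseteq[n]\setminus F_a$ such that w.h.p.:*

- (a) $|I_l^a|\le C$, *and for each $a$, every item belongs to at most $K^*n^{-1-\varepsilon/3}$ of the sets $I_l^a$.*
- (b) *If $\pi$ is short and $Z_{l,\pi}\ge(1-\varepsilon/10)(1-\rho(\pi))$, then $\operatorname{supp}\pi$ meets some $I_l^a$.*

*Proof.* Let $\pi$ be short with support disjoint from $F_a$. Put $\Delta=\rho(\pi,\cdot)-\rho(\mathrm{id},\cdot)$ and $\bar\Delta(\sigma)=\mathbb E_\omega\Delta(\sigma\omega)$, where $\omega$ is uniform in $S_{F_a}$. Since $\rho$ is a class function and $\pi$ commutes with $S_{F_a}$,
$$Z^a_{l,\pi}:=\mathbb E[Z_{l,\pi}\mid\mathcal F_{F_a}]=\sum_{k\ne l}\bar\Delta(\sigma_l^{-1}\sigma_k).$$
By (2) and Lemma IV.1(c),
$$\|\Delta-\Delta(\cdot\,\omega)\|_2^2=\frac4R\big[1-\rho(\pi)-\rho(\omega)+\rho(\pi\omega)\big]\le\frac{C\gamma}{nR},$$
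with $C$ independent of $\gamma$. Apply (4) to $\Delta-\bar\Delta$. For small $\gamma$, w.h.p. all such triples $(l,\pi,a)$ satisfy
$$|Z_{l,\pi}-Z^a_{l,\pi}|\le\tfrac\varepsilon{20}(1-\rho(\pi)).$$

Say that $(l,\pi)$ is *flagged at $a$* if $Z^a_{l,\pi}\ge(1-3\varepsilon/20)(1-\rho(\pi))$. For each $l$ and $a$, choose by a fixed rule a maximal family of flagged moves with disjoint supports. Let $I_l^a$ be the union of these supports.

Flagged pairs are bad, so Lemma V.2 gives (a). A move as in (b) misses some $F_a$ and is flagged there. Maximality gives (b). ∎

### C. Corrections from a fresh block

Let $B$ be a fixed set with $|B|=\Omega(n)$. Let $\beta_B(\tau,\sigma)$ be the fraction of $m$-subsets $A\subseteq B$ with $\tau(A)=\sigma(A)$. For $i\notin B$, define $\beta_{B,i}$ in the same way, using the $m$-sets with $i\in A\subseteq B\cup\{i\}$. For either function put
$$\bar\beta(\tau,\sigma)=\beta(\tau,\sigma)-\mathbb E_{\omega\in S_B}\beta(\tau,\sigma\omega).$$
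All of these lie in $V$ as functions of $\tau$. The subtracted term is $O(n^{-m})$ for $\beta_B$ and $O(n^{1-m})$ for $\beta_{B,i}$. Directly from the definitions,
$$\bar\beta_B(\sigma\pi,\sigma)=1+O(|\pi|/n+n^{-m}),\qquad\bar\beta_{B,i}(\sigma\pi,\sigma)-\bar\beta_{B,i}(\sigma,\sigma)\le-\mathbf 1\{\pi(i)\ne i\}+O(1/n).\tag{10}$$

**Lemma V.4.** *Consider either of the following cases.*

- (i) $\psi_k=a_k\bar\beta_B(\cdot,\sigma_k)$, *where the $a_k\in[-1,1]$ are $\mathcal F_B$-measurable. Put $\vartheta=n^{1/8}$.*
- (ii) $\psi_k=n^{-1}\sum_{i\in I_k}\bar\beta_{B,i}(\cdot,\sigma_k)$, *where the $I_k\subseteq[n]\setminus B$ are $\mathcal F_B$-measurable and satisfy Lemma V.3(a). Put $\vartheta=n^{-\varepsilon/12}$.*

*Then w.h.p. $\|\sum_k\psi_k\|_*\le\vartheta\sqrt{K/D}$, and for all $l$ and $\pi$,*
$$\Big|\sum_{k\ne l}\psi_k(\sigma_l)\Big|\le n^{-1/4},\qquad\Big|\sum_{k\ne l}\big[\psi_k(\sigma_l\pi)-\psi_k(\sigma_l)\big]\Big|\le C\vartheta\frac{|\pi|}n.$$

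*Proof.* Given $\mathcal F_B$, the $\psi_k$ are independent and centered. Counting coefficients gives $\|\psi_k\|_*^2\le C/D$ in case (i) and $\|\psi_k\|_*^2\le C/(nD)$ in case (ii). Markov's inequality gives the norm bound.

Now condition also on $\sigma_l$, and put $j=|\pi|$. A set with $\tau(A)=\sigma_k(A)$ is a union of cycles of $\tau^{-1}\sigma_k$. Write $c_B=c_B(\tau^{-1}\sigma_k)$. Before centering, the $k$th term at $\tau$ is at most $Cn^{-m}(1+c_B)^m$ in case (i), and at most $Cn^{-m}(1+c_B)^{m-1}$ in case (ii).

Discard this term when $c_B>n^\delta$. Its conditional mean changes negligibly. By Lemma IV.3, nothing is discarded at $\tau=\sigma_l$, and the total discarded at $\tau=\sigma_l\pi$ is $O(j/n)$ in case (i) and $O(j/n^2)$ in case (ii).

The remaining terms are $O(b)$. Since $K^*b^2\le n^{-1+\varepsilon/12}$, Bernstein's inequality gives the first bound.

For the second bound, a set $A$ contributes to the difference only if it meets $\operatorname{supp}\pi$. In case (i), Lemma IV.2 shows that the $k$th truncated difference is non-zero with probability $O(j/n)$. In case (ii) the same holds unless $I_k$ meets $\operatorname{supp}\pi$. That happens for at most $jK^*n^{-1-\varepsilon/3}$ indices, and at most $K^*n^{-\varepsilon/3}$ of the $I_k$ are non-empty.

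The total variance is therefore at most $Cj\,t^2n^{-2+\varepsilon/12}$, where $t=1$ in case (i) and $t=n^{-\varepsilon/6}$ in case (ii). By Bernstein's inequality, a deviation of $jt\,n^{-1+\varepsilon/12}$ has probability at most $2\exp(-jn^\delta/C)$. A union bound over the at most $Kn^j$ pairs with each $j$ finishes the proof. ∎

Split each $F_a$ into nearly equal blocks $B^a_0,\dots,B^a_{12m}$.

**Lemma V.5.** *Let $v\in\mathbb R^K$ be $\mathcal F_{F_a\setminus B^a_0}$-measurable, with $\|v\|_{\ell_\infty}\le Cn^{-1/4}$ w.h.p. Then w.h.p. there is $\psi\in V$ such that, uniformly in $l$ and $\pi$,*
$$\psi(\sigma_l)=v_l,\qquad|\psi(\sigma_l\pi)-\psi(\sigma_l)|=o(|\pi|/n),\qquad\|\psi\|_*\le\sqrt{K/D}.$$

*Proof.* Put $v^0=v$. For $t=1,\dots,12m$, define
$$\psi^t=\sum_kv_k^{t-1}\bar\beta_{B^a_t}(\cdot,\sigma_k),\qquad v_l^t=v_l^{t-1}-\psi^t(\sigma_l).$$
The value $\bar\beta_B(\sigma_l,\sigma_k)$ depends only on the restrictions of its arguments to $B$. Thus $v^{t-1}$ is $\mathcal F_{B^a_t}$-measurable, and Lemma V.4(i) applies after scaling. Together with (10), it gives
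$$\|v^t\|_{\ell_\infty}\le2n^{-1/4}\|v^{t-1}\|_{\ell_\infty}.$$
It also shows that $\psi^t$ has increments $O(n^{-1/8}|\pi|/n)$ at $S$ and norm $O(n^{-1/8}\sqrt{K/D})$.

The last residual is at most $n^{-3m}$ in each coordinate. Interpolate it by $\sum_k\alpha_k\rho(\cdot,\sigma_k)$, where $\alpha=G^{-1}v^{12m}$. Since $\|\alpha\|_{\ell_1}\le2Kn^{-3m}=O(n^{-3})$, adding this function to $\sum_t\psi^t$ preserves the bounds. ∎

### D. The certificate

For $a\le m+1$, define $(E_au)(\sigma)=\mathbb E_{\omega\in S_{F_a}}u(\sigma\omega)$. These operators commute. An entry of $M^\lambda(\sigma)$ depends on the images of only $m$ items, so some $E_a$ fixes it. Hence $\prod_{a\le m+1}(I-E_a)\rho=0$, and
$$\rho=\sum_{a\le m+1}\rho_a,\qquad\rho_a=E_a\prod_{a'<a}(I-E_{a'})\rho .$$
Each $\rho_a$ is flat and has mean zero. Since $\rho$ is a class function, $\rho_a$ is invariant under $S_{F_a}$ on both sides. Thus
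$$e_l^a=\sum_{k\ne l}\rho_a(\sigma_l^{-1}\sigma_k)$$
is $\mathcal F_{F_a}$-measurable, and by (4) w.h.p. all $|e^a_l|\le n^{-1/4}$. Set $e^a=0$ for $a>m+1$, so that $e_l=\sum_ae^a_l$.

Let $\Psi^a=\sum_k\psi_k$ be the function of Lemma V.4(ii), with $B=B_0^a$ and $I_k=I^a_k$. Let $\psi^a$ be given by Lemma V.5 for the vector $v_l=e_l^a+C_1\Psi^a(\sigma_l)$, which has the required measurability and size. Define
$$\varphi=\varphi_0+\sum_{a\le j_0}(C_1\Psi^a-\psi^a).$$
Then $\varphi=1$ on $S$. Let $\tau=\sigma_l\pi\notin S$, with $\sigma_l$ nearest to $\tau$. By (6), (10) and the last two lemmas,
$$\varphi(\tau)-1\le Z_{l,\pi}-(1-\rho(\pi))-\frac{C_1}n\sum_a|I_l^a\cap\operatorname{supp}\pi|+o(|\pi|/n).$$

If $Z_{l,\pi}<(1-\varepsilon/10)(1-\rho(\pi))$, the right side is at most $-\varepsilon|\pi|/(20n)$. Otherwise $\pi$ is short, by Lemma V.1. Then $Z_{l,\pi}\le C_1/n$, and the sum is at least one by Lemma V.3(b). So the same bound holds.

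Finally, $\|\varphi_0\|_2^2=\mathbf 1^TG\mathbf 1/R\le2K/R$ and $R=\Theta(D^2)$. The norm bound follows from (5) and the last two lemmas. This proves Proposition V.1 and Theorem III.1. ∎

## VI. Proof of Theorem III.2: Failure Above the Threshold

Let
$$\mathcal H=\{h\in V:\ h\ge0,\ \langle h,1\rangle=1\}.$$
We show that w.h.p. no $h\in\mathcal H$ vanishes on $S$. Then no proper face of $P_\lambda$ contains all the $M^\lambda(\sigma_k)$. So $\hat f(\lambda)/\|f\|_{\ell_1}$ lies in the relative interior of $P_\lambda$, and is a strictly positive convex combination of all the $M^\lambda(\sigma)$. By monotonicity we may take $K=\lceil(1+\varepsilon)K^*\rceil$.

The plan is to build a non-negative function whose inner product with any such $h$ would be negative.

### A. A product density

Define the seminorm $N(u)=\sup_{h\in\mathcal H}|\langle h,u\rangle|$. For $h\in\mathcal H$ we have $h(\sigma)=\langle h,1+\kappa_\sigma\rangle\le R+1$. Hölder's inequality and projection onto $V$ give
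$$N(u)\le(R+1)^{1/p}\|u\|_p,\qquad N(u)\le|\langle u,1\rangle|+N(\Pi u),\tag{11}$$
$$N(u)^2\le(R+1)\,\mathbb E_{\tau,\tau'}\big[(1+R\rho(\tau,\tau'))u(\tau)u(\tau')\big].\tag{12}$$

For a deterministic linear operator $T$ on $V_0$, put
$$\xi_\sigma=\frac{T\kappa_\sigma}K,\qquad s=\frac{\|T\|^2R}K,\qquad L=\prod_k(1+\xi_{\sigma_k})=\sum_{d\ge0}U_d.$$
Here $U_d$ is the $d$th elementary symmetric polynomial in the $\xi_{\sigma_k}$. We need two cases.

- *Case A:* $T=(1+\varepsilon/4)I$. Then $s=\Theta(n\log n)$ and $s\le(1-\varepsilon/5)\,2n\log n$.
- *Case B:* $m=2$ and $\|T\|\le n^{-1/2+\delta/4}$. Then $s\le2n^{\delta/2}\log n$.

Case B is used only to control one term of Case A. Its estimates are uniform in $T$.

Define the kernel
$$\Gamma(\tau,\tau')=K\,\mathbb E_\sigma\xi_\sigma(\tau)\xi_\sigma(\tau')=\langle T^*\kappa_\tau,T^*\kappa_{\tau'}\rangle/K.$$
Then $0\preceq\Gamma\preceq s\rho$, with $\Gamma=s\rho$ in Case A. By the Schur product theorem, the entrywise powers satisfy $\Gamma^d\preceq s^d\rho^d$. Since $\mathbb E_\sigma\xi_\sigma=0$,
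$$\mathbb E\,U_d(\tau)U_{d'}(\tau')=\mathbf 1\{d=d'\}\binom Kd\big(\Gamma(\tau,\tau')/K\big)^d.\tag{13}$$

We also use the following fact. For $m=2$ and every $u\in V_0$,
$$\Pr{}_\tau\big(|u(\tau)|>n^{1.1}\|u\|_2\big)\le e^{-n^\delta/3}.\tag{14}$$
To see this, let $\|u\|_2=1$ and suppose $\{u>n^{1.1}\}$ has measure $\alpha>0$. Average the identity $u(\tau)=\langle u,\kappa_\tau\rangle$ over this set and apply Cauchy–Schwarz. This gives $n^{2.2}\le R(b+\alpha^{-2}e^{-n^\delta})$. Since $Rb=o(n^{2.2})$, we get $\alpha\le\sqrt R\,e^{-n^\delta/2}$. The same applies to $-u$.

In Case B, $\|\xi_\sigma\|_2\le\sqrt{s/K}$. So (14) gives $|\xi_\sigma|\le n^{-1/3}$ outside a set of measure $e^{-n^\delta/3}$.

### B. Terms of low degree

**Lemma VI.1.** *For fixed $d\ge2$ we have $\mathbb EN(U_d)=o(1)$, except possibly in Case A with $m=d=2$.*

*Proof.* By (13), $\mathbb E\langle U_d,1\rangle^2\le s^d\,\mathbb E\rho^d=o(1)$.

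For fixed $\pi$, the value $(\Pi U_d)(\pi)$ is a $U$-statistic with kernel $X=\langle\kappa_\pi,\xi_{\sigma_1}\cdots\xi_{\sigma_d}\rangle$. This kernel has mean zero in each argument. For such kernels and $p>2$, Rosenthal's inequality for $U$-statistics [14, Proposition 2.1, (2.18), Section 2.5] states that
$$\big(\mathbb E|(\Pi U_d)(\pi)|^p\big)^{1/p}\le C_{p,d}K^{d/p}\max_{0\le j\le d}(\mathbb E\Lambda_j^p)^{1/p},\qquad\Lambda_j^2=K^{d-j}\,\mathbb E[X^2\mid\sigma_1,\dots,\sigma_j].$$
We show that the maximum is $O(n^{-1/3})$ for every fixed $p$. The lemma then follows from (11) with $p$ large.

Put $i=d-j$ and $\Phi=\kappa_\pi\prod_{k\le j}\xi_{\sigma_k}$. Then
$$\Lambda_j^2\le s^i\,\mathbb E_{\tau,\tau'}\big[\Phi(\tau)\rho(\tau,\tau')^i\Phi(\tau')\big].\tag{15}$$
For $j=0$ the right side does not depend on $\pi$. Averaging over $\pi$ gives
$$\Lambda_0^2\le s^dR\,\mathbb E\rho^{d+1}\le Cs^dn^{m-md}.$$
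This is at most $n^{-1+o(1)}$ in all the cases claimed.

*Case A, $j\ge1$.* Flatness and Hölder's inequality give $\|\Phi\|_2\le n^{m-j(m-1)+o(1)}$. Convolution by $\rho^i$ has norm at most $\|\rho^i\|_1\le Cn^{-mi}$. So
$$\Lambda_j\le n^{m-(j+i/2)(m-1)+o(1)}.$$
For $j\ge2$ this is at most $n^{-1/2+o(1)}$ unless $m=d=2$.

For $j=1$ we separate the constant part of $\Phi$. Convolution by $\rho^i$ acts on component $\mu$ by the scalar $\langle\rho^i,\chi_\mu\rangle/d_\mu$. For the sign character this is zero, because $\rho^i$ is a sum of functions that each depend on boundedly many images. For every other non-trivial $\mu$ we have $d_\mu\ge n-1$, so the scalar is $O(n^{-mi-1})$. Also, $\langle\Phi,1\rangle=\xi_{\sigma_1}(\pi)$ has $L^p$ norm $n^{1-m+o(1)}$. Hence
$$(\mathbb E\Lambda_1^p)^{1/p}\le n^{1/2-i(m-1)/2+o(1)},$$
which again suffices unless $m=d=2$.

*Case B, $j\ge1$.* Outside a negligible set, $|\kappa_\pi|\le Cn^{2+2\delta}$ and $|\xi_{\sigma_k}|\le1$ for $k\le j$. All factors are polynomially bounded everywhere. Thus $\|\Phi\|_2\le n^{1/2+3\delta}$. If $i\ge1$, then (15) gives $\Lambda_j^2\le n^{-1+7\delta}$. If $i=0$, then $j\ge2$, and $\Lambda_j\le\|\Phi\|_1\le n^{-1+3\delta}$. Both bounds suffice because $\delta<1/48$. ∎

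### C. Terms of high degree

Let $d_0=10m$ and $U=\sum_{d\le d_0}U_d$.

**Lemma VI.2.** *In both cases there is a random function $\tilde L\ge0$ with $\mathbb EN(\tilde L-U)=o(1)$.*

*Proof in Case B.* Take $\tilde L=|L|$. We have $\mathbb EL(\tau)^2\le e^s$. For uniform $\tau$, the probability that $L(\tau)<0$ is at most $Ke^{-n^\delta/3}$. By Cauchy–Schwarz and (11), $\mathbb EN(\tilde L-L)$ is negligible. By (12), (13) and $\Gamma^d\preceq s^d\rho^d$,
$$\mathbb EN(L-U)^2\le(R+1)^2\,\mathbb E\sum_{d>d_0}\frac{|s\rho|^d}{d!}\le(R+1)^2\big(O(n^{-d_0})+e^{s-n^\delta}\big)=o(1).$$

*Proof in Case A.* Put $\eta=\varepsilon/20$. Let $\mathcal E_\tau$ be the event that no $\sigma_k$ is close to $\tau$ and that $U_1(\tau)\le(1+\eta)s$. Set $\tilde L(\tau)=L(\tau)\mathbf 1_{\mathcal E_\tau}$. This is non-negative, because $|\xi_\sigma(\tau)|\le n^{-1/2}$ for pairs that are not close.

Put $u=\tilde L-U$. By (12), it suffices to prove
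$$\mathbb E_{\tau,\tau'}\big|\mathbb E\,u(\tau)u(\tau')\big|=O(n^{-5m}).\tag{16}$$

Fix $\tau,\tau'$, and write $r=\rho(\tau,\tau')$, $\xi=\xi_\sigma(\tau)$ and $\xi'=\xi_\sigma(\tau')$. Let $\mathcal A$ be the set of $\sigma$ close to neither. For bounded $\theta,\theta'$, a second-order expansion gives
$$\mathbb E_\sigma\big[(1+\xi)(1+\xi')e^{\theta\xi+\theta'\xi'}\mathbf 1_{\mathcal A}\big]=1+\frac sK\Big[\theta+\theta'+\frac{\theta^2+\theta'^2}2+(1+\theta)(1+\theta')r+o(1)\Big].\tag{17}$$
Moreover, up to negligible errors,
$$\mathbb E_\sigma|1+\xi|=1,\qquad\mathbb E_\sigma|(1+\xi)(1+\xi')|=1+sr/K.\tag{18}$$

*Pairs that are not close.* Here $|sr|\le n^{-1/2}$. We claim that $\mathbb E[|L(\tau)L(\tau')|\mathbf 1_{\mathcal E_\tau^c}]$ is negligible. The part where some $\sigma_k$ is close to $\tau$ or $\tau'$ is negligible, by (18) and a union bound. For the rest, exponential Markov and (17) with $(\theta,\theta')=(\eta,0)$ give the bound $\exp(-(\eta^2/2-o(1))s)$.

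The same argument applies to $\mathbb E[|L(\tau)|\mathbf 1_{\mathcal E_\tau^c}]$, and $|U|\le(CR)^{d_0}$ always. So we may replace $\tilde L$ by $L$ at negligible cost. By (13),
$$\mathbb E\,u(\tau)u(\tau')=\sum_{d>d_0}\binom Kd(sr/K)^d+\text{negligible}=O(n^{-5m}).$$

*Close pairs.* The terms of $\mathbb E\,u(\tau)u(\tau')$ that involve $U$ are polynomially bounded, by (18). They therefore contribute negligibly to (16). It remains to bound $J=\mathbb E\tilde L(\tau)\tilde L(\tau')$. Put $x=x(\tau^{-1}\tau')$ and $c=c(\tau^{-1}\tau')\geq xn$.

If $x<1/4$, then (18) gives
$$J\le2e^{sr}\le n^{2x^2n+O(1)}.$$
If $x\ge1/4$, take $\theta=\theta'=-r/(1+r)<0$. On $\mathcal E_\tau\cap\mathcal E_{\tau'}$ we have $\theta\,[U_1(\tau)+U_1(\tau')-2(1+\eta)s]\ge0$. Hence (17) gives
$$J\le\exp\Big(s\Big[(1+2\eta)\frac r{1+r}+o(1)\Big]\Big).$$
By (8), $r/(1+r)\le x/2+O(1/n)$. So $J\le n^{(1-\varepsilon/20)xn}$.

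In both ranges,
$$J\le n^{c\min(1-\varepsilon/20,\,4c/n)+O(1)}.$$
By (3), close pairs contribute negligibly. This proves (16). ∎

### D. The remaining term for second-order marginals

**Lemma VI.3.** *In Case A with $m=2$, we also have $\mathbb EN(U_2)=o(1)$.*

*Proof.* Put $y=K^{-1}\sum_k\kappa_{\sigma_k}$, so that $U_1=Ty$. In Case B, Lemmas VI.1 and VI.2 give
$$0\le\langle h,\tilde L\rangle\le1+\langle h,Ty\rangle+\mathrm{err}\qquad\text{for all }h\in\mathcal H,$$
where $\mathrm{err}\ge0$ and $\mathbb E\,\mathrm{err}=o(1)$. Apply this to the operators $\pm(\log n)T$. It follows that, uniformly over deterministic $T$,
$$\|T\|\le n^{-1/2+\delta/8}\quad\Longrightarrow\quad\mathbb EN(Ty)=o(1).\tag{19}$$

Return to Case A. The constant part of $U_2$ was handled in Lemma VI.1. Let $y'$ be an independent copy of $y$. Then
$$\mathbb EN(\Pi U_2)\le C\,\mathbb EN(\Pi(yy')).$$
This is the usual decoupling argument. A sum over $k\ne l$ is four times the average, over random index sets $I$, of the sum over $k\in I$ and $l\notin I$. The two groups are independent, and Jensen's inequality restores the missing centered terms.

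For $i=1,2$, let $\Pi_i$ project onto the components of $V_0$ with $\mu_1=n-i$. Its kernel $\kappa^{(i)}$ is the corresponding part of $\sum d_\mu\chi_\mu$. As in Lemma IV.1(a), $|\kappa^{(i)}|\le Cn^i(1+c)^i$.

Expand $\Pi(yy')$ into the terms $\Pi_i\big((\Pi_jy)(\Pi_ly')\big)$. By symmetry we may assume $l\le j$. Such a term equals $T'y$, where
$$T'=\frac1K\sum_kX_{\sigma'_k},\qquad X_\sigma u=\Pi_i\big(\kappa^{(l)}(\cdot,\sigma)\,\Pi_ju\big).$$
The operator $T'$ is independent of $y$, and $\mathbb EX_\sigma=0$. Unit vectors of $V_0$ are bounded by $\sqrt R$, so discarding the permutations close to $\sigma$ gives $\|X_\sigma\|\le Cn^{2+2\delta}$.

On the range of $\Pi_i$, the operator $\mathbb EX_\sigma X_\sigma^*$ is convolution by the pointwise product $\kappa^{(l)}\kappa^{(j)}$. Its eigenvalues are
$$\langle\kappa^{(l)}\kappa^{(j)},\chi_\mu\rangle/d_\mu=O(n^{l+j-i}).$$
Likewise $\|\mathbb EX_\sigma^*X_\sigma\|=O(n^{l+i-j})$.

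The matrix Bernstein inequality [15] says that a sum of independent centered $R\times R$ matrices, each of norm at most $a$, with both total variance operators of norm at most $v$, has norm above $t$ with probability at most $2R\exp(-t^2/(2v+2at/3))$. Since $K=\Theta(n^3/\log n)$, outside a negligible event
$$\|T'\|\le n^{(l+|i-j|-3)/2+\delta/8}.$$
On the exceptional event everything is polynomially bounded. So (19) handles every term except $(i,j,l)=(1,2,2)$.

For that term, fix $T'$ and $\pi$, and put $u=T'^*\kappa_\pi=T'^*\Pi_1\kappa_\pi$. Since $\|\Pi_1\kappa_\pi\|_2=n-1$, we have $\|u\|_2\le n^{1+\delta}$. By (14), $\|u\|_p\le2n^{2.1+\delta}$. Now $(T'y)(\pi)=K^{-1}\sum_ku(\sigma_k)$. By Rosenthal's inequality, its $L^p$ norm is at most
$$C_p\big(K^{-1/2}\|u\|_2+K^{1/p-1}\|u\|_p\big)=O(n^{-1/3})$$
for large fixed $p$. The bound (11) finishes the proof. ∎

### E. Completing the proof

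In Case A, the three lemmas show that w.h.p., uniformly in $h\in\mathcal H$,
$$0\le\langle h,\tilde L\rangle=1+\Big(1+\frac\varepsilon4\Big)\Big(\frac1K\sum_kh(\sigma_k)-1\Big)+o(1).$$
If $h$ vanished on $S$, the right side would be $-\varepsilon/4+o(1)$. This proves Theorem III.2. ∎

## VII. Proof of Theorem III.3: Stability

The certificate shows that $g$ is concentrated near $S$. We must also show that it gives the right mass to each point.

### A. Two uniform estimates

Let $\rho^\circ$ equal $\rho$ on pairs that are not close, and zero otherwise. For $w:S_n\to\mathbb R$, put $z_w=\sum_\tau w(\tau)\rho^\circ(\tau,\cdot)$.

Call the functions $\delta_\tau$ and $(\delta_\tau-\delta_{\tau'})/\sqrt{\operatorname{dist}(\tau,\tau')}$ *atoms*. Let $\|w\|_{\rm at}$ be the least sum of absolute coefficients in a representation of $w$ by atoms.

**Lemma VII.1.** *If $K\le K^*$, then w.h.p. all $w$ satisfy*
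$$\sum_kz_w(\sigma_k)^2\le CK\|z_w\|_2^2+\frac{n^{1/6}}K\|w\|_{\ell_1}^2,\qquad\sum_k|z_w(\sigma_k)|\le K\|z_w\|_2+C\|w\|_{\rm at}.$$

*Proof.* We use [16, Theorem 1.1] with a fixed accuracy parameter. Let $X_1,\dots,X_K$ be independent copies of a random vector $X\in[-1,1]^q$, and let $\mathcal T$ lie in the $\ell_1$ ball of radius $\sqrt t$, where $t\ge1$. If $K\ge Ct\log(eq)\log^2(et)$, then with probability at least $1-2e^{-K/(Ct)}$,
$$\sup_{w\in\mathcal T}\frac1K\sum_k(w\cdot X_k)^2\le C\Big(1+\sup_{w\in\mathcal T}\mathbb E(w\cdot X)^2\Big).$$
Take $X=(\rho^\circ(\tau,\sigma)/b)_\tau$ and $t=K/(C'n\log^3n)$, with $C'$ large. Apply the result to the $O(\log n)$ subsets of the ball on which $\mathbb E(w\cdot X)^2\le2^j$. By homogeneity,
$$\sum_kz_w(\sigma_k)^2\le CK\|z_w\|_2^2+Cb^2n\log^3n\,\|w\|_{\ell_1}^2.$$
If $t<1$, this is immediate from $|z_w|\le b\|w\|_{\ell_1}$. The first claim follows because $Cb^2n\log^3n\le n^{1/6}/K^*$.

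For the second claim, let
$$Z=\sup_{\|w\|_{\rm at}\le1}\sum_k\big(|z_w(\sigma_k)|-\|z_w\|_1\big).$$
By (2) and Lemma IV.1(b), every atom satisfies $\|z_w\|_2^2\le C/R$ and $\|z_w\|_\infty\le2b\sqrt n$. There are at most $(n!)^2$ atoms.

Symmetrization and the contraction principle [17, Chapter 11] bound $\mathbb EZ$ by twice the expected maximum of $|\sum_k\pm z_w(\sigma_k)|$ over atoms, with independent random signs. Bernstein's inequality then gives
$$\mathbb EZ\le C\sqrt{Kn\log n/R}+Cb\,n^{3/2}\log n=O(1).$$
For a supremum of centered i.i.d. sums with terms bounded by $a$ and variances at most $v$, we have $\operatorname{Var}Z\le2a\,\mathbb EZ+Kv$ [17, Theorem 11.10]. Here this is $o(1)$. Hence $Z\le C$ w.h.p. ∎

### B. Proof of the theorem

For $\theta\in\{0,\frac12,1\}$, put
$$H_\theta=\sum_{\tau\notin S}g(\tau)\operatorname{dist}(\tau,S)^\theta.$$
Then $H_1\le H_{1/2}\le H_0\le1$. Proposition V.1 and (5) give
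$$H_1\le C\sum_\tau(f-g)(\tau)\varphi(\tau)\le C\zeta,\qquad H_{1/2}\le C\sqrt\zeta,\qquad H_0\le Cn\zeta.\tag{20}$$

Let $\bar g$ be obtained by moving the mass of each $\tau$ to a nearest point of $S$. Define $\tilde g$, supported in $S$, by
$$\tilde g(\sigma_k)=\sum_\tau g(\tau)(\rho-\rho^\circ)(\tau,\sigma_k).$$
If $\sigma_l$ is nearest to $\tau$, Lemmas IV.1 and IV.3(b) give
$$\sum_k\big|(\rho-\rho^\circ)(\tau,\sigma_k)-\mathbf 1\{k=l\}\big|\le C\operatorname{dist}(\tau,S).$$
Here we used that $\operatorname{dist}(\tau,S)\ge1/2$ when $\tau$ is not close to $\sigma_l$. Thus $\|\tilde g-\bar g\|_{\ell_1}\le CH_1$.

Put $w=g-\tilde g$ and $v=\tilde g-f$, and regard $v$ also as a vector in $\mathbb R^K$. Then $\|w\|_{\ell_1}\le CH_0$ and $\|w\|_{\rm at}\le CH_{1/2}$.

Let $[\cdot,\cdot]$ be the bilinear form with matrix $\rho$, and $[\cdot]$ its seminorm. Apply (5) to $g-f$ and the function $\sum_\sigma(g-f)(\sigma)\rho(\cdot,\sigma)$. This gives $[g-f]\le C\zeta/\sqrt K$.

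By Lemma IV.3(a), $\sum_\tau w(\tau)(\rho-\rho^\circ)(\tau,\sigma_k)=0$ for every $k$. Therefore
$$z_w(\sigma_k)=[w,\delta_{\sigma_k}]=t_k-(Gv)_k,\qquad t_k=[g-f,\delta_{\sigma_k}],\tag{21}$$
and $\|t\|_{\ell_2}\le\|G\|^{1/2}[g-f]\le C\zeta/\sqrt K$. By (2), up to a negligible multiple of $H_0$,
$$\|z_w\|_2\le\frac{[w]}{\sqrt R}\le\frac C{\sqrt R}\Big(\|v\|_{\ell_2}+\frac\zeta{\sqrt K}\Big).\tag{22}$$

Insert (21) and (22) into the first estimate of Lemma VII.1. Since $K/R=o(1)$, we obtain
$$\sqrt K\|v\|_{\ell_2}\le C\zeta+Cn^{1/12}H_0.$$
Now use the second estimate together with Lemma IV.3(c):
$$\|v\|_{\ell_1}\le\sum_k|z_w(\sigma_k)|+\sqrt K\big(\|t\|_{\ell_2}+\|(G-I)v\|_{\ell_2}\big)\le C\big(\zeta+H_{1/2}+n^{-1/3}H_0\big).$$

By (20),
$$\|f-g\|_{\ell_1}\le\|v\|_{\ell_1}+\|w\|_{\ell_1}\le Cn\zeta.$$
Also $H_0\le H_0^{1/3}\le C(n\zeta)^{1/3}$. Hence
$$W(f,g)\le H_1+\|\bar g-f\|_{\ell_1}\le C(\zeta+\zeta^{1/2}+\zeta^{1/3}).$$
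Since $W\le1$, the theorem follows. ∎

## VIII. Proof of Theorem III.4: Limitation on Stable Recovery

The matrix $\hat f(\lambda)$ lies in an affine space of dimension $R$. With probability at least $3/4$, it lies in the ball of radius $2\sqrt{D/K}$ about its mean. This ball has a $\zeta\sqrt{D/K}$-net with at most $(1+4/\zeta)^R$ points. When $\hat f(\lambda)$ lies in the ball, let the perturbation round it to the net.

Condition on any internal randomness of the estimator. Each net point then determines an estimate $g$. If possible, fix an average $f'$ of $K$ point masses with $W(f',g)\le1/4$. Success at this net point implies $W(f,f')\le1/2$.

By Birkhoff's theorem, some matching of the atoms of $f$ and $f'$ then has at least $Kn/2$ agreements in total. The number $X$ of fixed points of a uniform permutation satisfies $\mathbb En^X\le e^n$. Hence
$$\Pr\big(W(f,f')\le1/2\big)\le K!\,e^{Kn}n^{-Kn/2}=\exp\big(-(\tfrac12-o(1))Kn\log n\big).$$
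By assumption, the net has at most $\exp(\frac25Kn\log n)$ points. A union bound completes the proof. ∎

## IX. Conclusion

For marginals of every fixed order at least two, non-negativity identifies a function on random permutations up to sparsity $(1+o(1))R_\lambda/(2n\log n)$ and no further. Recovery in this range needs no condition on the values and is stable under noise. Among fixed orders, the failure of linear programming at constant sparsity is special to first-order marginals, for which inequality (8) is false.

Three questions remain. We do not know whether a polynomial-time algorithm can reach order $K^*$ from noisy data. Our constants depend on $m$, so the threshold for marginals of growing order is open. We have also not optimized the exponent $1/3$ in Theorem III.3.

## References

[1] S. Jagabathula and D. Shah, "Inferring rankings using constrained sensing," *IEEE Trans. Inf. Theory*, vol. 57, 2011. arXiv:0910.0895.

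[2] P. Diaconis, *Group Representations in Probability and Statistics*. IMS, 1988.

[3] V. Farias, S. Jagabathula and D. Shah, "Inferring sparse preference lists from partial information," *Stochastic Systems*, vol. 10, pp. 335–360, 2020.

[4] S. Onn, "Geometry, complexity, and combinatorics of permutation polytopes," *J. Combin. Theory Ser. A*, vol. 64, 1993.

[5] A. N. Maksimenko, "Affine maps between quadratic assignment polytopes and subgraph isomorphism polytopes," arXiv:1705.10081.

[6] T. Kahle, "Neighborliness of marginal polytopes," arXiv:0809.0786.

[7] D. Donoho and J. Tanner, "Sparse nonnegative solution of underdetermined linear equations by linear programming," *Proc. Natl. Acad. Sci. USA*, vol. 102, 2005.

[8] D. Donoho and J. Tanner, "Counting faces of randomly projected polytopes when the projection radically lowers dimension," *J. Amer. Math. Soc.*, vol. 22, 2009.

[9] M. Bayati, M. Lelarge and A. Montanari, "Universality in polytope phase transitions and message passing algorithms," *Ann. Appl. Probab.*, vol. 25, 2015.

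[10] E. Candès and Y. Plan, "Near-ideal model selection by $\ell_1$ minimization," *Ann. Statist.*, vol. 37, 2009.

[11] E. Candès and C. Fernandez-Granda, "Towards a mathematical theory of super-resolution," *Comm. Pure Appl. Math.*, vol. 67, 2014.

[12] D. Gross, "Recovering low-rank matrices from few coefficients in any basis," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[13] Y. Wu, J. Xu and S. H. Yu, "Settling the sharp reconstruction thresholds of random graph matching," arXiv:2102.00082.

[14] E. Giné, R. Latała and J. Zinn, "Exponential and moment inequalities for U-statistics," in *High Dimensional Probability II*, 2000. arXiv:math/0003228.

[15] J. Tropp, "User-friendly tail bounds for sums of random matrices," *Found. Comput. Math.*, vol. 12, 2012.

[16] S. Brugiapaglia, S. Dirksen, H. C. Jung and H. Rauhut, "Sparse recovery in bounded Riesz systems with applications to numerical methods for PDEs," *Appl. Comput. Harmon. Anal.*, vol. 53, 2021. arXiv:2005.06994.

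[17] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*. Oxford University Press, 2013.

[18] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. Oxford University Press, 1995.

[19] R. Vershynin, "Introduction to the non-asymptotic analysis of random matrices," in *Compressed Sensing: Theory and Applications*. Cambridge University Press, 2012.

## Appendix: Proofs of Auxiliary Lemmas

*Proof of Lemma IV.1.* Let $c_i$ count cycles of length $i$. For $\mu=(n-j,\alpha)$, the character $\chi_\mu$ is a polynomial in $c_1,\dots,c_j$ that does not depend on $n$. It has degree $j$ when $c_i$ is given weight $i$ [18, Section I.7].

Every monomial of weight at most $m$, other than $c_1^m$, has ordinary degree at most $m-1$. Since $d_\mu/R=O(n^{-m})$,
$$\rho=a_nx^m+n^{-m}P(c_1,\dots,c_m),$$
where $P$ has bounded coefficients and degree at most $m-1$. Evaluating at the identity gives $a_n=1+O(1/n)$. This proves (a).

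The cycle counts of $\pi$ differ from those of the identity by $O(|\pi|)$. On $[0,n]^m$, the gradient of $n^{-m}P$ is $O(n^{-2})$. Since $1-x^m\ge|\pi|/n$, part (b) follows.

For disjoint supports, the changes in the cycle counts add. All second derivatives of $\rho$ in these counts are $O(n^{-2})$, which gives (c). ∎

*Proof of Lemma IV.2.* The first-return map of $\sigma\omega$ on $B$ is the first-return map of $\sigma$ composed with $\omega$. It is therefore uniform in $S_B$. A cycle of length at most $m$ that meets $B$ induces a cycle of length at most $m$ of this map.

In a uniform permutation, the length of the cycle through a given item is uniform, and
$$\mathbb E\binom cs\le\frac{(\sum_{i\le m}1/i)^s}{s!}.$$
This proves the first two claims.

For (3), the contribution of $c=s$ is at most $n^{s\min(\theta,As/n)}(em/s)^s$. If $n^\delta<s\le n/\log n$, this is at most $(e^{A+1}m/s)^s$. If $s>n/\log n$, it is at most $(em\,n^{\theta-1}\log n)^s$. Both are at most $e^{-2s}$ for large $n$, and summing over $s$ proves (3). ∎

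*Proof of Lemma IV.3.* Part (a) is a union bound.

For (b), Lemma IV.2 gives
$$\mathbb E\,n^{(\delta/2)c\,\mathbf 1\{c>n^\delta\}}\le1+e^{-n^\delta}.$$
Fix $l$ and $\pi$ with $|\pi|=j\ge2$, and condition on $\sigma_l$. The sum in (b) exceeds $Cj$ with probability at most $2n^{-\delta Cj/2}$. For large $C$ we can take a union bound over the at most $Kn^j$ pairs with each $j$. The case $j=0$ is (a).

For (c), the vectors $\kappa_{\sigma_k}$ are independent and isotropic in $V_0$, with norm $\sqrt R$. For such vectors, [19, Theorem 5.62] states that the normalized Gram matrix satisfies
$$\mathbb E\|G-I\|\le C\Big(\log K\cdot\mathbb E\max_l\sum_{k\ne l}G_{kl}^2\Big)^{1/2}.$$
Part (a) fails with negligible probability, so the right side is $O(b\sqrt{K^*\log n})=O(n^{-11/24})$. Markov's inequality gives (c). ∎
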